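\documentclass{article}

\usepackage[english]{babel}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}

\title{Packing edge disjoint cliques by Tur\'an's induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Balogh and Wigal settled a conjecture of Gy{\H o}ri on edge disjoint cliques by showing that an $n$-vertex graph with $\left(1-\frac{1}{r-1}\right)\frac{n^2}{2}+k$ edges has a fractional packing of $r$-cliques of size at least $2k/r$. We give a half-page proof of their theorem, using only linear programming duality and an induction modeled on Tur\'an's. The proof also allows $k$ to be measured from the exact Tur\'an number.
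\end{abstract}

\section{Introduction}

Let $T_r(n)$ be the complete $r$-partite graph on $n$ vertices whose parts, possibly empty, differ in size by at most one, and let $t_r(n)$ be its number of edges. Tur\'an \cite{Turan} proved that an $n$-vertex graph with more than $t_{r-1}(n)$ edges contains an $r$-clique. It is natural to ask how many edge disjoint $r$-cliques are forced by $k$ edges above this threshold. Write $\nu_r(G)$ for the largest number of pairwise edge disjoint $r$-cliques in a graph $G$.

The question is closely tied to the work of Erd{\H o}s, Goodman, and P\'osa \cite{EGP} and of Bollob\'as \cite{Bollobas} on covering and decomposing graphs by cliques. For $r\ge 4$, a decomposition theorem of Gy{\H o}ri and Tuza \cite{GyoriTuza} gives $\nu_r(G)\ge 2k/(r(r-2))$. The complete graph shows that no constant larger than $2/r$ is possible, and Gy{\H o}ri predicted that this is the truth.

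\begin{conjecture}[Gy{\H o}ri \cite{Gyori1991,Gyori1992}]\label{conj:gyori}
For every $r\ge 3$ and $\varepsilon>0$, if $n$ is large enough, then every $n$-vertex graph $G$ with $t_{r-1}(n)+k$ edges, where $k\ge 0$, satisfies
\[ \nu_r(G)\ge (2/r-\varepsilon)k. \]
\end{conjecture}

The triangle case was handled with flag algebras by Kr\'al', Lidick\'y, Martins, and Pehova \cite{KLMP}, and was sharpened in \cite{BLPPPV}. When $k$ is subquadratic, Gy{\H o}ri had already obtained a better bound for every $r$.

\begin{theorem}[Gy{\H o}ri \cite{Gyori1991,Gyori1992}]\label{thm:small}
Fix $r\ge 3$. If $G$ has $n$ vertices and $t_{r-1}(n)+k$ edges, where $0\le k=o(n^2)$, then $\nu_r(G)\ge (1-o(1))k$.
\end{theorem}

For quadratic $k$ one may pass to a linear relaxation. A \emph{fractional $r$-clique packing} of $G$ gives nonnegative weights to the $r$-cliques so that the cliques through any one edge have total weight at most $1$. Its \emph{size} is the sum of all the weights, and $\nu_r^*(G)$ is the largest possible size.

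\begin{theorem}[Haxell, R\"odl \cite{HaxellRodl}]\label{thm:HR}
Fix $r\ge 3$. Then $\nu_r^*(G)-\nu_r(G)=o(n^2)$, uniformly over all $n$-vertex graphs $G$.
\end{theorem}

Balogh and Wigal \cite{BW} proved Conjecture~\ref{conj:gyori} by combining these two results with their main theorem \cite[Theorem~1.8]{BW}, which is the inequality
\begin{equation}\label{eq:BW}
\nu_r^*(G)\ge \frac{2}{r}\left(e(G)-\left(1-\frac{1}{r-1}\right)\frac{n^2}{2}\right)
\end{equation}
for all $r\ge 3$ and all $n$-vertex graphs $G$. Their proof of \eqref{eq:BW} reduces to complete multipartite graphs by symmetrization. It then constructs a packing by induction on $r$ and the number of parts, through a series of polynomial inequalities in the part sizes. A second proof is contained in the work of He and Ma \cite{HeMa}, who found the best constant in \eqref{eq:BW} for graphs of given clique number. They also symmetrize, and then apply linear programming duality, positive semidefinite matrices, and an approximate Carath\'eodory theorem.

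We show that, of all these tools, duality alone is enough. The argument yields a slightly stronger statement.

\begin{theorem}\label{thm:main}
For all $r\ge 3$ and all $n$-vertex graphs $G$,
\[ \nu_r^*(G)\ge \frac{2}{r}\bigl(e(G)-t_{r-1}(n)\bigr). \]
\end{theorem}

If $n_1,\ldots,n_{r-1}$ are the part sizes of $T_{r-1}(n)$, then $t_{r-1}(n)=\frac12\left(n^2-\sum_i n_i^2\right)\le\left(1-\frac{1}{r-1}\right)\frac{n^2}{2}$ by Cauchy--Schwarz. Hence Theorem~\ref{thm:main} implies \eqref{eq:BW}. The conjecture follows from it as in \cite{BW}. This deduction is the only place where we use Theorems~\ref{thm:small} and~\ref{thm:HR}.

\begin{proof}[Proof of Conjecture~\ref{conj:gyori} from Theorem~\ref{thm:main}]
If the conjecture fails for some $r$ and $\varepsilon$, then there is a sequence of graphs $G$ with $n\to\infty$, $k>0$, and $\nu_r(G)<(2/r-\varepsilon)k$. Along this sequence, Theorems~\ref{thm:main} and~\ref{thm:HR} give
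\[ \varepsilon k< 2k/r-\nu_r(G)\le \nu_r^*(G)-\nu_r(G)=o(n^2). \]
So Theorem~\ref{thm:small} applies and gives $\nu_r(G)\ge(1-o(1))k$. Since $2/r<1$, this is a contradiction.
\end{proof}

Our proof of Theorem~\ref{thm:main} borrows two ideas. The first is to work with the dual linear program, as was done for this problem by Bai, He, Ma, and Yan \cite{BHMY}, Liu and Zeng \cite{LiuZeng}, and He and Ma \cite{HeMa}. The dual statement is a Tur\'an theorem for weighted graphs; see \cite{BKLY,BondyTuza,FurediKundgen} for other problems of this kind. The second is Tur\'an's original induction \cite{Turan}, in which a clique is deleted at each step. What we add is the choice of that clique: among the cliques on at most $r-1$ vertices whose average edge weight is at least $1-\frac{1}{r-1}$, we delete a largest one.

Section~\ref{sec:weights} contains the weighted Tur\'an theorem, and Section~\ref{sec:proof} converts it into Theorem~\ref{thm:main}. We close in Section~\ref{sec:conclusion} with comments on sharpness.

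\section{Heavy cliques}\label{sec:weights}

Fix $r\ge 3$ and put
\[ \rho:=1-\frac{1}{r-1}. \]
Let $G$ be a graph and let $w:E(G)\to\mathbb{R}$. We write $w(G)$ for the total weight of the edges of $G$. For $S\subseteq V(G)$ and $v\notin S$, we write $w(S)$ for the total weight of the edges inside $S$, and $w(v,S)$ for the total weight of the edges from $v$ to $S$. Negative weights are allowed.

\begin{lemma}\label{lem:turan}
Let $G$ be an $n$-vertex graph and let $w:E(G)\to(-\infty,1]$. If $w(K)\le\rho\binom{r}{2}$ for every $r$-clique $K$ of $G$, then $w(G)\le t_{r-1}(n)$.
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Call a clique $S$ \emph{heavy} if $w(S)\ge\rho\binom{|S|}{2}$. A single vertex is heavy, so we may choose a largest heavy clique $S$ subject to $1\le |S|\le r-1$. Let $m:=|S|$.

\begin{claim}\label{clm:degree}
Every vertex $v\notin S$ satisfies $w(v,S)\le\rho m$.
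\end{claim}

Indeed, suppose that $w(v,S)>\rho m$. Since $\rho m=m-\frac{m}{r-1}\ge m-1$ and no weight exceeds $1$, the vertex $v$ is adjacent to all of $S$. Thus $S\cup\{v\}$ is a clique, and
\[ w(S\cup\{v\})>\rho\binom{m}{2}+\rho m=\rho\binom{m+1}{2}. \]
This contradicts the choice of $S$ if $m+1<r$, and the hypothesis of the lemma if $m+1=r$. The claim follows.

By the induction hypothesis for $G-S$, Claim~\ref{clm:degree}, and the bound $w(S)\le\binom{m}{2}$, we have
\[ w(G)\le t_{r-1}(n-m)+\rho m(n-m)+\binom{m}{2}\le t_{r-1}(n). \]
To see the last inequality, build $T_{r-1}(n)$ from $T_{r-1}(n-m)$ by adding one new vertex to each of the $m$ smallest parts. These parts contain at most $\frac{m(n-m)}{r-1}$ old vertices in total. So we gain at least $m(n-m)-\frac{m(n-m)}{r-1}=\rho m(n-m)$ edges between new and old vertices, and $\binom{m}{2}$ edges among the new ones.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

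By linear programming duality (see, e.g., \cite{Schrijver}), there is a function $y:E(G)\to\mathbb{R}_{\ge 0}$ with $y(G)=\nu_r^*(G)$ such that $y(K)\ge 1$ for every $r$-clique $K$. Give each edge $e$ the weight
\[ w(e):=1-\frac{r}{2}\,y(e). \]
No weight exceeds $1$, and every $r$-clique $K$ satisfies
\[ w(K)\le\binom{r}{2}-\frac{r}{2}=\rho\binom{r}{2}. \]
Lemma~\ref{lem:turan} now gives
\[ e(G)-\frac{r}{2}\,\nu_r^*(G)=w(G)\le t_{r-1}(n), \]
which is the required inequality. \qed

\section{Concluding remarks}\label{sec:conclusion}

Lemma~\ref{lem:turan} is asymptotically tight for two very different weightings: weight $1$ on every edge of $T_{r-1}(n)$, and weight $\rho$ on every edge of $K_n$. These correspond to the two ends of the range of $k$, where, as observed in \cite{BW}, the bound $2k/r$ is asymptotically sharp. Every clique is heavy in both examples. For a $K_r$-free graph with all weights equal to $1$, the lemma is Tur\'an's theorem, and our proof deletes a maximum clique, essentially as his does.

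In Theorem~\ref{thm:main} one cannot replace $\nu_r^*$ by $\nu_r$ without an error term, since $\nu_3(K_4)=1$ while $\frac23\bigl(e(K_4)-t_2(4)\bigr)=\frac43$.

For graphs with no $K_{M+1}$, where $M\ge r$, He and Ma \cite{HeMa} improve the constant $2/r$ in \eqref{eq:BW} to $\min\left\{1,\frac{2(M-1)}{r(M-r+1)}\right\}$. Our argument does not recover this refinement. They also note that, with the improved constant, the excess cannot always be measured from $t_{r-1}(n)$. Theorem~\ref{thm:main} shows that with the constant $2/r$ it can. It would be interesting to know whether their theorem also has a proof by deleting a well-chosen clique.

\end{document}
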